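\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Lin}{\operatorname{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\1}{\mathds{1}}
\newcommand{\ad}{^\ast}
\newcommand{\snorm}[1]{\lVert #1\rVert}
\newcommand{\nnorm}[1]{\lVert #1\rVert_\ast}
\newcommand{\fnorm}[1]{\lVert #1\rVert_{\mathrm F}}
\newcommand{\jnorm}[1]{\lVert #1\rVert_\square}
\newcommand{\argdot}{\,\cdot\,}

\begin{document}
\title{Extremal operators of the diamond norm\\ from the Cauchy--Schwarz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
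\maketitle

\begin{abstract}
The suitably normalized diamond norm of a linear map is at least the nuclear norm of its Choi matrix. Kliesch, Kueng, Eisert and Gross showed that the two agree exactly when both absolute values of that matrix have partial traces proportional to the identity.

We prove this theorem from the variational definition of the norm, with one line of estimates for each direction. Sufficiency is the Cauchy--Schwarz inequality, and necessity is its equality case. The only other tool is the singular value decomposition. The extended version of the theorem, which describes optimal points of a semidefinite program, follows without strong duality or complementary slackness.
\end{abstract}

\section{Introduction}
A low-rank matrix can often be reconstructed from few linear measurements by minimizing the nuclear norm. For matrices acting on a tensor product, Kliesch, Kueng, Eisert and Gross \cite{KKEG} proposed to minimize a rescaled diamond norm instead, called the \emph{square norm}. Recovery guarantees based on descent cones carry over to this regularizer at every matrix where the two norms agree, and their main theorem identifies these \emph{extremal} matrices. The same criterion decides whether a maximally entangled input is optimal for distinguishing two quantum channels \cite{JP,LQ}.

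The proof in Ref.~\cite{KKEG} applies strong duality and complementary slackness to Watrous' semidefinite program (SDP) for the diamond norm \cite{Wat}. Jen\v{c}ov\'a and Pl\'avala \cite{JP} treat weighted differences of channels, also by SDP duality. Two later works shorten the general argument. Nechita, Pucha{\l}a, Pawela and \.Zyczkowski \cite{NPPZ} obtain sufficiency of the criterion from a dual feasible point of Watrous' SDP, and cite the literature for necessity. Michel, Kliesch, Kueng and Gross \cite{MKKG} avoid SDPs. They choose the two variables in the definition of the square norm in nested stages, using the absolute value of an operator that depends on the outer variable, and then follow the equality case back through both stages. All estimates in their proof (we refer to the arXiv version) bound the square norm from below. This gives necessity, whereas sufficiency requires a bound from above. The simplest complete earlier proof known to us therefore combines Refs.~\cite{MKKG} and~\cite{NPPZ}.

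In this work, we simplify both halves. For sufficiency, we split the matrix into two factors and apply the Cauchy--Schwarz inequality once, so that no SDP is needed. For necessity, we note that a certain linear function on a sphere is largest at the identity, so that no nested optimization is needed. The whole argument is in Section~\ref{sec:main}.

Both steps have precedents. The lower bound behind necessity is contained in the chain of estimates of Ref.~\cite{MKKG}; our observation is that it can be reached directly and that the rest of the chain can be dropped. Factorizing and then applying Cauchy--Schwarz is the standard route to the easy half of Haagerup's and Kitaev's factorization formulas for completely bounded norms (see Refs.~\cite{JKP,Kit}). The two factors used here are square roots of the dual variables in Refs.~\cite{KKEG,NPPZ}. Our contribution is the shorter proof, which invokes none of these results.

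\section{Preliminaries}
We largely keep the notation of Ref.~\cite{KKEG}.

\subsection{Vectors and operators}
Let $\V$ and $\W$ be nonzero finite-dimensional complex Hilbert spaces and let $n\coloneqq\dim(\V)$. All arguments also apply to real spaces, with ``unitary'' read as ``orthogonal''. The operators on $\V$ form the space $\Lin(\V)$, with inner product $\langle A,B\rangle\coloneqq\Tr(A\ad B)$ and Frobenius norm $\fnorm{A}\coloneqq\sqrt{\langle A,A\rangle}$. We write $\nnorm{A}$ for the sum of the singular values of $A$ (the nuclear norm) and $\snorm{A}$ for the largest one.

The \emph{partial trace} $\Tr_\W:\Lin(\W\otimes\V)\to\Lin(\V)$ is the linear map with $\Tr_\W(C\otimes A)=\Tr(C)\,A$. With $X\in\Lin(\W\otimes\V)$ we associate the two \emph{marginals}
\begin{equation}\label{eq:marginals}
 P\coloneqq\Tr_\W\sqrt{XX\ad}\,,\qquad Q\coloneqq\Tr_\W\sqrt{X\ad X}\,.
\end{equation}
Each is positive semidefinite and has trace $\nnorm{X}$.

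\subsection{The square norm}
For $A\in\Lin(\V)$ we abbreviate $\hat A\coloneqq\1_\W\otimes A$. The \emph{square norm} of $X\in\Lin(\W\otimes\V)$ is
\begin{equation}\label{eq:def}
 \jnorm{X}\coloneqq\max_{A,B\in\Sph}\nnorm{\hat AX\hat B}\,,
 \qquad
 \Sph\coloneqq\bigl\{A\in\Lin(\V):\fnorm{A}=\sqrt n\,\bigr\}\,.
\end{equation}
The sphere $\Sph$ contains $\1_\V$ and is closed under taking adjoints. Hence
\begin{equation}\label{eq:trivial}
 \nnorm{X}\leq\jnorm{X}=\jnorm{X\ad}\,.
\end{equation}
If $X$ is the Choi matrix of a map from $\Lin(\V)$ to $\Lin(\W)$, then $\jnorm{X}/n$ is the diamond norm of that map \cite{Wat}. This fact is not used below.

\section{Results}
Our result is a short proof of the following statement.

\begin{theorem}[Extremal operators {\cite[Theorem~7]{KKEG}}]\label{thm:main}
An operator $X\in\Lin(\W\otimes\V)$ satisfies $\jnorm{X}=\nnorm{X}$ if and only if
\begin{equation}\label{eq:flat}
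 \Tr_\W\sqrt{XX\ad}=\Tr_\W\sqrt{X\ad X}=\frac{\nnorm{X}}{n}\,\1_\V\,.
\end{equation}
\end{theorem}

\begin{proof}[Proof idea]
Sharing the singular values of $X$ evenly between two factors separates $A$ from $B$ in Eq.~\eqref{eq:def}. Under Eq.~\eqref{eq:flat}, the resulting upper bound is constant on $\Sph\times\Sph$. Conversely, $\nnorm{\hat AX}$ dominates the linear function $\Re\langle P,A\rangle$ and agrees with it at $A=\1_\V$. So $\1_\V$ can be a maximizer only if $P$ points in the direction of $\1_\V$.
\end{proof}

The two estimates in the proof are valid for every $X$, which gives a quantitative version.

\begin{corollary}[Bounds from the marginals]\label{cor:bounds}
Every $X\in\Lin(\W\otimes\V)$ satisfies
\begin{equation}\label{eq:bounds}
 \sqrt n\,\max\bigl\{\fnorm{P},\fnorm{Q}\bigr\}\leq\jnorm{X}\leq n\sqrt{\snorm{P}\,\snorm{Q}}\,.
\end{equation}
\end{corollary}

The lower bound is due to Ref.~\cite{MKKG}. The upper bound appears in Ref.~\cite{NPPZ} with the arithmetic mean in place of the geometric mean.

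\section{Application to low-rank matrix recovery}
The \emph{descent cone} $\DC(f;X)$ of a convex function $f$ consists of all $H$ with $f(X+\tau H)\leq f(X)$ for some $\tau>0$. The recovery guarantees of Ref.~\cite{KKEG} rest on an inclusion of such cones \cite[Corollary~8]{KKEG}, which can also be read off from Eq.~\eqref{eq:def}. Let $(A,B)$ attain the maximum there. If $\jnorm{X+\tau H}\leq\jnorm{X}$, then
\[
 \nnorm{\hat A(X+\tau H)\hat B}\leq\jnorm{X+\tau H}\leq\jnorm{X}=\nnorm{\hat AX\hat B}\,.
\]
Thus $\DC(\jnorm{\argdot};X)\subset\DC(\nnorm{\hat A(\argdot)\hat B};X)$. By Theorem~\ref{thm:main}, Eq.~\eqref{eq:flat} permits the choice $A=B=\1_\V$, and the larger cone is then that of the nuclear norm.

\section{Proofs}
We first recall two textbook identities. We then prove Theorem~\ref{thm:main}, and finally deduce its extended version.

\subsection{Auxiliary statements}
For $Z\in\Lin(\W\otimes\V)$ and $A\in\Lin(\V)$,
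\begin{align}
 \Tr(\hat AZ)&=\Tr\bigl(A\,\Tr_\W Z\bigr)\,,\label{eq:ptr}\\
 \nnorm{Z}&=\max_{S\text{ unitary}}\Re\Tr(SZ)\,.\label{eq:var}
\end{align}
The first identity is clear for product operators $Z$ and extends by linearity. For the second, a singular value decomposition $Z=U\Sigma V\ad$ gives $\Tr(SZ)=\sum_k\Sigma_{kk}(V\ad SU)_{kk}$. The entries of a unitary have modulus at most one, and $S=VU\ad$ makes all these diagonal entries equal to one.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
\begin{proof}
We may assume $X\neq0$. Take a singular value decomposition $X=U\Sigma V\ad$ with unitaries $U,V$, and set $F\coloneqq U\sqrt\Sigma$ and $G\coloneqq V\sqrt\Sigma$. Then
\begin{equation}\label{eq:factors}
 X=FG\ad,\qquad \sqrt{XX\ad}=FF\ad=XVU\ad,\qquad \sqrt{X\ad X}=GG\ad.
\end{equation}

\emph{Sufficiency.} For $A,B\in\Sph$, we use Eq.~\eqref{eq:var}, the Cauchy--Schwarz inequality and Eq.~\eqref{eq:ptr}, in this order:
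\begin{equation}\label{eq:upper}
 \nnorm{\hat AX\hat B}
 =\max_{S}\Re\langle\hat B\ad G,S\hat AF\rangle
 \leq\fnorm{\hat AF}\fnorm{\hat B\ad G}
 =\sqrt{\Tr(A\ad AP)\Tr(BB\ad Q)}\,.
\end{equation}
Under Eq.~\eqref{eq:flat}, both traces equal $\nnorm{X}$. Hence $\jnorm{X}\leq\nnorm{X}$, and Eq.~\eqref{eq:trivial} gives equality.

\emph{Necessity.} For $A\in\Sph$, we use Eqs.~\eqref{eq:ptr}, \eqref{eq:var} and \eqref{eq:def}, in this order:
\begin{equation}\label{eq:lower}
 \Re\langle P,A\rangle=\Re\Tr(\hat AXVU\ad)\leq\nnorm{\hat AX}\leq\jnorm{X}\,.
\end{equation}
At $A=\1_\V$ the left-hand side is $\nnorm{X}$. So if $\jnorm{X}=\nnorm{X}$, then $\1_\V$ maximizes $\Re\langle P,A\rangle$ over the sphere $\Sph$. By the equality case of Cauchy--Schwarz, the only maximizer is $\sqrt n\,P/\fnorm{P}$. Thus $P$ is a multiple of $\1_\V$, and $\Tr P=\nnorm{X}$ fixes the factor. Replacing $X$ by $X\ad$ preserves both norms and gives the same conclusion for $Q$.
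\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
Again let $X\neq0$. Insert $A=\sqrt n\,P/\fnorm{P}$ into Eq.~\eqref{eq:lower}, and repeat this for $X\ad$, to get the lower bound. For the upper bound, the two traces in Eq.~\eqref{eq:upper} are at most $n\snorm{P}$ and $n\snorm{Q}$.
\end{proof}

\subsection{Semidefinite programming}
Ref.~\cite{KKEG} obtains Theorem~\ref{thm:main} within a longer list of equivalent conditions, two of which concern Watrous' SDP. To recover that list as well, we write the program out block by block.

The \emph{primal} problem is to maximize $n\Re\Tr(XK)$ over $K\in\Lin(\W\otimes\V)$ and positive semidefinite $W_0,W_1\in\Lin(\V)$, subject to
\[
 \Tr W_0=\Tr W_1=1\,,\qquad
 M\coloneqq\begin{pmatrix}\hat W_0&K\ad\\ K&\hat W_1\end{pmatrix}\succeq0\,.
\]
The \emph{dual} problem is to minimize $\lambda_0+\lambda_1$ over real $\lambda_0,\lambda_1$ and Hermitian $Y_0,Y_1\in\Lin(\W\otimes\V)$, subject to
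\[
 \lambda_i\1_\V\succeq\Tr_\W Y_i\quad(i=0,1)\,,\qquad
 N\coloneqq\begin{pmatrix}Y_0&-\frac n2X\\ -\frac n2X\ad&Y_1\end{pmatrix}\succeq0\,.
\]
The variables of the standard form in Ref.~\cite{KKEG} have further off-diagonal blocks. These enter neither the objectives nor the linear constraint maps, and can be set to zero. Fix any singular value decomposition $X=U\Sigma V\ad$ and consider the two points
\begin{align*}
 Z^\sharp:&\quad W_0=W_1=\tfrac1n\1_\V\,,\quad K=\tfrac1nVU\ad\,,\\
 Y^\sharp:&\quad \lambda_0=\lambda_1=\tfrac12\nnorm{X}\,,\quad
 Y_0=\tfrac n2\sqrt{XX\ad}\,,\quad Y_1=\tfrac n2\sqrt{X\ad X}\,.
\end{align*}
Both have objective value $\nnorm{X}$.

\begin{theorem}[Extremality and optimal points {\cite[Theorem~18]{KKEG}}]\label{thm:sdp}
For $X\in\Lin(\W\otimes\V)$, the following are equivalent:
\begin{enumerate}[label=\roman*),noitemsep]
 \item $\jnorm{X}=\nnorm{X}$;
 \item $Z^\sharp$ is feasible and optimal for the primal problem;
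 \item $Y^\sharp$ is feasible and optimal for the dual problem;
 \item $P$ and $Q$ are multiples of $\1_\V$;
 \item Eq.~\eqref{eq:flat} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} states i)$\,\Leftrightarrow\,$v), and taking traces gives iv)$\,\Leftrightarrow\,$v).

ii)$\,\Rightarrow\,$i). For $A,B\in\Sph$ and a unitary $S$, set $W_0=A\ad A/n$, $W_1=BB\ad/n$ and $K=\hat BS\hat A/n$. This point is feasible, since
\[
 M=\frac1n\begin{pmatrix}\hat A\ad\\ \hat BS\end{pmatrix}
 \begin{pmatrix}\hat A\ad\\ \hat BS\end{pmatrix}\ad\succeq0\,,
\]
and its value is $\Re\Tr(S\hat AX\hat B)$. By Eq.~\eqref{eq:var}, the primal optimum is at least $\jnorm{X}$. Optimality of $Z^\sharp$ therefore forces $\nnorm{X}\geq\jnorm{X}$, which is i) by Eq.~\eqref{eq:trivial}. The choice $A=B=\1_\V$, $S=VU\ad$ also shows that $Z^\sharp$ is always feasible.

iii)$\,\Rightarrow\,$v). At $Y^\sharp$, Eq.~\eqref{eq:factors} gives
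\[
 N=\frac n2\begin{pmatrix}F\\ -G\end{pmatrix}\begin{pmatrix}F\\ -G\end{pmatrix}\ad\succeq0\,.
\]
So $Y^\sharp$ is feasible exactly when $\nnorm{X}\1_\V-nP$ and $\nnorm{X}\1_\V-nQ$ are positive semidefinite. Both operators have trace zero, so this is equivalent to v).

v)$\,\Rightarrow\,$ii) and iii). By the above, $Z^\sharp$ and $Y^\sharp$ are feasible, and they have the same value. They are then optimal, because by Eq.~\eqref{eq:ptr} every pair of feasible points obeys
\[
 n\Re\Tr(XK)=\sum_{i=0,1}\Tr\bigl(W_i\Tr_\W Y_i\bigr)-\Tr(MN)\leq\lambda_0+\lambda_1\,.\qedhere
\]
\end{proof}

\section{Discussion and outlook}
We close with three remarks on the scope of the argument.

\paragraph*{Both marginals matter}
Let $\V=\W=\mathbb C^n$ with $n\geq2$, and let $X=\bigl(\sum_ie_i\otimes e_i\bigr)(e_1\otimes e_1)\ad$. Then $P=\1_\V/\sqrt n$ and $Q=\sqrt n\,e_1e_1\ad$. Both bounds in Eq.~\eqref{eq:bounds} equal $n$, while $\nnorm{X}=\sqrt n$. So the condition on $P$ alone does not imply extremality, and both bounds can be attained by an operator that is not extremal.

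\paragraph*{A classical special case}
Let $T=(t_{ij})$ be an $n\times n$ matrix with nonnegative entries, and let $X=\sum_{i,j}t_{ij}\,w_{ij}w_{ij}\ad\otimes e_ie_j\ad$ with orthonormal vectors $w_{ij}\in\W$. Then $\nnorm{\hat AX\hat B}=\sum_{i,j}t_{ij}\fnorm{Ae_i}\fnorm{B\ad e_j}$, so that $\jnorm{X}=n\snorm{T}$. The marginals are diagonal and list the row and column sums of $T$. Theorem~\ref{thm:main} becomes the familiar fact that $\snorm{T}$ equals the average row sum exactly when all row and column sums agree, and the upper bound in Eq.~\eqref{eq:bounds} becomes Schur's bound \cite{Sch}. Section~\ref{sec:main} shows that the operator statement costs little more than this special case.

\paragraph*{Nearly extremal operators}
Let $\Delta_P\coloneqq P-\frac1n\nnorm{X}\1_\V$, and define $\Delta_Q$ in the same way. Both are orthogonal to $\1_\V$, so Corollary~\ref{cor:bounds} yields
\[
 \sqrt{\nnorm{X}^2+n\max\bigl\{\fnorm{\Delta_P}^2,\fnorm{\Delta_Q}^2\bigr\}}
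 \leq\jnorm{X}\leq\nnorm{X}+n\max\bigl\{\snorm{\Delta_P},\snorm{\Delta_Q}\bigr\}\,.
\]
For weighted differences of channels, the upper estimate was noted in Ref.~\cite{JP}. Such bounds may be useful for a question raised in Ref.~\cite{KKEG} and not pursued here, namely whether recovery by square norm minimization tolerates small violations of extremality.

\end{document}
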